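# A short proof of global relaxation for the Fokker–Planck–Alignment equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shvydkoy proved that every classical solution of the Fokker–Planck–Alignment equation on the torus relaxes exponentially to a Maxwellian, for the Cucker–Smale model and for a class of conservative averaging models. His proof uses a kinetic Harnack inequality, Gaussian lower bounds and hypocoercivity for Fisher informations. We prove the theorem from the entropy identity and two explicit test functions. The only outside inequalities needed are Pinsker's inequality and the Gaussian logarithmic Sobolev inequality. The proof uses no smoothness or positive definiteness of the kernel, and gives an explicit rate independent of the data.

## 1. The result

### 1.1 Setting

Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $\sigma>0$. Other periods reduce to this one by rescaling $x$, $v$ and $\sigma$. We study probability densities $f_t(x,v)$ on $\mathbb T^n\times\mathbb R^n$, $t\ge0$, that solve

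$$
\partial_t f+v\cdot\nabla_x f=s\,\nabla_v\cdot\big(\sigma\nabla_v f+(v-b)f\big). \tag{1}
$$

With $\rho=\int f\,dv$ and $\rho u=\int vf\,dv$, the strength $s$ and the averaged velocity $b$ are given by

$$
s(x)=\int k(x,y)\rho(y)\,dy,\qquad s(x)b(x)=\int k(x,y)u(y)\rho(y)\,dy .
$$

The kernel $k=k_t(x,y)\ge0$ is measurable and may depend on the solution in any way. In [1], $k,s,b$ are written $\phi_\rho,\mathrm s_\rho,[u]_\rho$. The Cucker–Smale model is $k(x,y)=\phi(x-y)$.

We call a solution $f\in C([0,\infty);L^1)$ *classical* if

$$
\|f\|_\infty+\|sb\|_\infty+\iint(1+|v|^3)\big(f+|\nabla_{x,v}f|+|\nabla_v^2f|\big)\,dx\,dv
$$

is bounded on bounded time intervals. These bounds only justify integrations by parts and enter no constant. The class contains the classical solutions of [1]; see Section 6.

Put $\bar u=\int\rho u$ and

$$
A=\frac12\iint k(x,y)|u(x)-u(y)|^2\rho(x)\rho(y)\,dx\,dy .
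$$

The Kantorovich distance from $\rho$ to the uniform density is

$$
W(\rho)=\sup\Big\{\int\chi\rho:\ \chi\in C^\infty(\mathbb T^n),\ |\nabla\chi|\le1,\ \int\chi=0\Big\}.
$$

The following hypotheses are understood for all $t$, with constants independent of $t$, and for $\rho$-almost all $x,y$.

- **(H1) Conservative model with bounded strength.** $\int k(y,x)\rho(y)\,dy=s(x)\le S$.
- **(Loc) Local communication.** There are $c_0,r>0$ such that $k(x,y)\ge c_0$ when $|x-y|<r$.

We use (Loc) only through two consequences, proved in Lemma 5.

- **(H2)** For each $\varepsilon>0$ there is $\alpha>0$ such that $\rho(\{s<\alpha\})\le\varepsilon$.
- **(H3)** There are $\eta,K>0$ such that $W(\rho)\le\eta$ implies $s\ge1/K$ and $\int|u-\bar u|^2\rho\le KA$.

Under (H1), $\bar u$ is constant in time. Define

$$
M(v)=(2\pi\sigma)^{-n/2}e^{-|v-\bar u|^2/2\sigma},\qquad H(t)=\iint f_t\log\frac{f_t}{M}\,dx\,dv .
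$$

**Theorem.** *Assume (H1) and (Loc), or more generally (H1)–(H3). Then every classical solution of (1) satisfies, for all $t\ge0$,*

$$
\tfrac12\|f_t-M\|_{L^1}^2\le H(t)\le H(0)\,e^{C(1+H(0))}\,e^{-\lambda t},
\qquad
\lambda=\frac{\sigma}{2(K+S+1)(n+3\sigma)} . \tag{2}
$$

*The constant $C$ depends only on $n$, $\sigma$ and the constants in the hypotheses. Under (Loc), $K$ depends only on $n,c_0,r$.*

### 1.2 Previous results

Duan, Fornasier and Toscani [4] proved relaxation for the Cucker–Smale model near equilibrium. Shvydkoy [3] treated large data for an over-mollified model, assuming a uniform bound on $u$.

The unconditional result is due to Shvydkoy [1]. Theorem 1.2 there covers the Cucker–Smale model with a Bochner-positive kernel $\phi=\psi*\psi$. Its general form, Theorem 8.8 ("Global relaxation"), covers regular conservative models for which $u\mapsto sb$ is uniformly bounded from $L^2(\rho)$ to $L^\infty$ and thick densities have a spectral gap. The proof has three parts:

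1. a pointwise Gaussian lower bound on $f$, from the weak Harnack inequality of Guerand and Imbert [5], Harnack chains and a barrier;
2. a spectral gap estimate by the "low energy method";
3. a nonlinear version of Villani's hypocoercivity method [6], with evolution inequalities for three Fisher informations.

The strongest later result I know is [2]. It constructs weak solutions from data that may contain vacuum, and removes Bochner positivity. For relaxation it keeps the $L^2\to L^\infty$ hypothesis and again uses parts 1 and 3. The Fisher information method is also used in the recent kinetic–fluid work [7].

For other kinetic Fokker–Planck equations there are entropy methods that avoid the spatial Fisher information. Carrillo, Koo and Song [8] use an elliptic corrector, assuming pointwise bounds on the density and the energy density. Lu [9] and Li and Lu [10] use an optimal transport corrector for Langevin dynamics in a convex potential.

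### 1.3 What is new

The main contribution is the proof, which replaces each of the three parts.

1. If little entropy is dissipated, the mass spreads out in the weak distance $W$. This follows by testing against $\chi(x+\tau v)$ (Lemma 2). No pointwise lower bound on $f$ or $\rho$ is needed.
2. The spectral gap for spread-out mass is a triangle inequality along a chain of cubes (Lemma 5).
3. While the mass is spread out, the entropy contracts by a fixed factor. This follows by testing against the logarithm of a heat flow (Lemmas 3 and 4). There is no modified entropy, and no Fisher information is differentiated.

The statement is also stronger than that of [1]. The kernel need not be regular, and no uniform $L^2\to L^\infty$ bound is required. The rate is explicit and independent of the data.

Several ingredients are known. The entropy identity appears in [1], and Lemma 2 is phase mixing for free transport. The logarithmic change of unknown in Lemma 3 is the Hopf–Cole transform, as used in stochastic control [12]. Estimating over time windows follows [14, 10]. In particular, Lemma 3 plays the role of the space-time logarithmic Sobolev inequality of [10], with a different proof. In Lemma 5, the covering argument is like that of [13] and the chain argument is standard. All five lemmas are proved below.

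We use two classical inequalities for probability densities. *Pinsker's inequality* is $\|g-h\|_1^2\le2\int g\log(g/h)$. The *Gaussian logarithmic Sobolev inequality* [11] is

$$
\int_{\mathbb R^n} g\log\frac gM\,dv\le\frac\sigma2\int_{\mathbb R^n}\Big|\nabla_v\log\frac gM\Big|^2g\,dv .
$$

## 2. The entropy identity

Unmarked integrals are over $(x,v)$, or over $x$ if the integrand depends only on $x$.

By (1) and (H1), $\frac{d}{dt}\bar u=\int s(b-u)\rho=0$. Replace $f$ by $f_t(x+t\bar u,v+\bar u)$ and $k$ by $k_t(x+t\bar u,y+t\bar u)$. This preserves the equation and the hypotheses, so in Sections 2–5 we assume $\bar u=0$.

On $\{f>0\}$ define

$$
w=\sigma\nabla_v\log\frac fM=\sigma\frac{\nabla_vf}{f}+v,\qquad F=s(b-w).
$$

Since $\nabla_vf=0$ almost everywhere on $\{f=0\}$, we have $\int wf\,dv=\rho u$, and (1) reads

$$
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(Ff)=0 .
$$

Hence, if $\psi$ is smooth and $\psi$ and its first derivatives are $O(1+|v|)$,

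$$
\frac d{dt}\int f\psi=\int f\,\big(\partial_t\psi+v\cdot\nabla_x\psi+F\cdot\nabla_v\psi\big). \tag{3}
$$

**Lemma 1.** *Let $D=\int s|w-u|^2f+A$. For $t_1\le t_2$,*

$$
\sigma\big(H(t_1)-H(t_2)\big)=\int_{t_1}^{t_2}D\,dt . \tag{4}
$$

*In particular $H$ is nonincreasing. Moreover,*

$$
\int|F|^2f\le2SD,\qquad \sigma^2\int s\frac{|\nabla_vf|^2}{f}\le D+2n\sigma S. \tag{5}
$$

*Proof.* Multiply (1) by $1+\log(f+\varepsilon)+|v|^2/2\sigma$, integrate by parts, and integrate in time. Let $\varepsilon\downarrow0$. The terms $\int_0^f(1+\log(z+\varepsilon))\,dz$ and $s|\nabla_vf|^2/(f+\varepsilon)$ converge monotonically, and the others by domination. This gives (4) with $\int s\,w\cdot(w-b)f$ in place of $D$. Since $\int(w-u)f\,dv=0$,

$$
\int s\,w\cdot(w-b)f=\int s|w-u|^2f+\iint k(x,y)\,u(x)\cdot\big(u(x)-u(y)\big)\rho(x)\rho(y)\,dx\,dy .
$$

By (H1), $|u(x)|^2$ and $|u(y)|^2$ have the same integral against $k(x,y)\rho(x)\rho(y)$. So the last term is $A$, which proves (4).

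Cauchy–Schwarz in $y$ gives $\int s|u-b|^2\rho\le2A$. Therefore

$$
\int|F|^2f\le S\int s|w-b|^2f=S\Big(\int s|w-u|^2f+\int s|u-b|^2\rho\Big)\le2SD .
$$

Finally, expanding the square and integrating the cross term by parts,

$$
\int|w-u|^2f\,dv=\sigma^2\int\frac{|\nabla_vf|^2}f\,dv-2n\sigma\rho+\int|v-u|^2f\,dv .
$$

Multiply by $s$ and integrate in $x$ to obtain the second bound in (5). ∎

## 3. Small dissipation spreads the mass

Let $R=\sqrt n/2$ be the diameter of $\mathbb T^n$. Every $\chi$ in the definition of $W$ satisfies $|\chi|\le R$.

**Lemma 2.** *For $t_0\ge0$ and $\tau,\alpha>0$,*

$$
W(\rho_{t_0+\tau})\le R\,\rho_{t_0}(\{s_{t_0}<\alpha\})+\frac{R^2}{\sigma\tau}\Big(\frac{D(t_0)+2n\sigma S}{\alpha}\Big)^{1/2}+\tau^{3/2}\Big(2S\int_{t_0}^{t_0+\tau}D\,dt\Big)^{1/2}.
$$

*Proof.* Shift time so that $t_0=0$. Take $\chi$ as in the definition of $W$, and apply (3) on $[0,\tau]$ to $\psi=\chi(x+(\tau-t)v)$. Since $\partial_t\psi+v\cdot\nabla_x\psi=0$ and $|\nabla_v\psi|\le\tau$,

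$$
\int\chi\rho_\tau\le\int J(x)\,dx+\tau\int_0^\tau\!\!\int|F|f\,dt,\qquad J(x):=\int f_0(x,v)\chi(x+\tau v)\,dv .
$$

By Cauchy–Schwarz and (5), the term containing $F$ is at most the third term in the statement.

On $\{s_0<\alpha\}$ use $|J|\le R\rho_0$. This gives the first term.

On $\{s_0\ge\alpha\}$, use that $\chi(x+\tau v+y)$ has mean zero over $y\in Y=[-\frac12,\frac12]^n$. A translation in $v$ then shows that

$$
J(x)=\int_Y\int\big[f_0(x,v)-f_0(x,v-y/\tau)\big]\chi(x+\tau v)\,dv\,dy .
$$

As $|y|\le R$, we get $|J(x)|\le R^2\tau^{-1}\int|\nabla_vf_0|\,dv$. By Cauchy–Schwarz,

$$
\int_{\{s_0\ge\alpha\}}|\nabla_vf_0|\le\Big(\frac1\alpha\int s_0\frac{|\nabla_vf_0|^2}{f_0}\Big)^{1/2},
$$

and (5) gives the second term. ∎

## 4. Spread-out mass makes the entropy contract

Let $G_q(x)=\sum_{j\in\mathbb Z^n}e^{-4\pi^2|j|^2q}e^{2\pi ij\cdot x}$ be the heat kernel of $\mathbb T^n$, so that $e^{q\Delta}g=G_q*g$. For $q\ge n$,

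$$
\|G_q-1\|_\infty\le\Big(\sum_{j\in\mathbb Z}e^{-4\pi^2j^2q}\Big)^n-1\le(1+3e^{-39n})^n-1\le\frac14 . \tag{6}
$$

Set $T=2+n/\sigma$.

**Lemma 3.** *For every $t_1\ge T$,*

$$
\int\rho_{t_1}\log\rho_{t_1}\le\frac12H(t_1-T)+\frac1{4\sigma}\int_{t_1-T}^{t_1}\int|F+w|^2f\,dt .
$$

*Proof.* Shift time so that $t_1=T$. For $\varepsilon,\varepsilon'\in(0,1)$ let

$$
g=\varepsilon+(1-\varepsilon)e^{\varepsilon'\Delta}\rho_T .
$$

This is a smooth positive probability density, and $\|g-1\|_1\le\|\rho_T-1\|_1\le\|f_T-M\|_1$. For $0\le t\le T$ define

$$
\Psi_t(x,v)=\big(e^{q(T-t)\Delta}g\big)\big(x+p(T-t)\,v\big),
\qquad\text{where}\quad p(\tau)=1-e^{-\tau},\quad q(\tau)=\sigma\int_0^\tau p^2 .
$$

Then $\Psi_T=g$ and $\Psi\ge\varepsilon$. All derivatives of $\Psi$ in $(x,v)$ are bounded, and $\partial_t\Psi=O(1+|v|)$. By the chain rule,

$$
\partial_t\Psi+v\cdot\nabla_x\Psi+\sigma\Delta_v\Psi-v\cdot\nabla_v\Psi=(\sigma p^2-q')\Delta_x\Psi+(1-p-p')\,v\cdot\nabla_x\Psi=0 .
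$$

Thus $\psi=\log\Psi$ satisfies

$$
\partial_t\psi+v\cdot\nabla_x\psi=-\sigma\Delta_v\psi+v\cdot\nabla_v\psi-\sigma|\nabla_v\psi|^2 .
$$

An integration by parts gives $\int f(-\sigma\Delta_v\psi+v\cdot\nabla_v\psi)=\int f\,w\cdot\nabla_v\psi$. So (3) yields

$$
\frac d{dt}\int f\psi=\int f\big[(F+w)\cdot\nabla_v\psi-\sigma|\nabla_v\psi|^2\big]\le\frac1{4\sigma}\int|F+w|^2f . \tag{7}
$$

Next we bound $\int f\psi$ at time $0$. Since $p(\tau)^2\ge1-2e^{-\tau}$, we have $q(T)\ge\sigma(T-2)=n$. The identity $G_q*g-1=(G_q-1)*(g-1)$ and (6) give

$$
\|\Psi_0-1\|_\infty\le\tfrac14\|f_T-M\|_1 .
$$

Also $\int(\Psi_0-1)\,dx=0$ for each $v$, so $\int M(\Psi_0-1)=0$. Using $\log z\le z-1$, Pinsker's inequality and $H(T)\le H(0)$, we get

$$
\int f_0\log\Psi_0\le\int(f_0-M)(\Psi_0-1)\le\tfrac14\|f_0-M\|_1\|f_T-M\|_1\le\tfrac12H(0).
$$

Integrating (7) now proves the claim with $\int\rho_T\log g$ on the left.

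Let $\varepsilon'\to0$ along a sequence for which $e^{\varepsilon'\Delta}\rho_T\to\rho_T$ almost everywhere. Since $\log g\ge\log\varepsilon$, Fatou's lemma gives

$$
\liminf\int\rho_T\log g\ge\int\rho_T\log\rho_T+\log(1-\varepsilon).
$$

Finally let $\varepsilon\to0$. ∎

Call a time $t$ *good* if $W(\rho_t)\le\eta$. Set $\gamma=\dfrac1{2(K+S+1)}$.

**Lemma 4.** *If every time in $[a,a+T+1]$ is good, then $H(a+T+1)\le(1-\gamma)H(a)$.*

*Proof.* At a good time, (H3) and (5) give

$$
\int|w|^2f=\int|w-u|^2f+\int|u|^2\rho\le KD,\qquad\int|F+w|^2f\le(4S+2K)D .
$$

Apply the Gaussian logarithmic Sobolev inequality to $f(x,\cdot)/\rho(x)$ and integrate against $\rho$. At a good time this gives

$$
H=\int\rho\log\rho+\int f\log\frac f{\rho M}\le\int\rho\log\rho+\frac1{2\sigma}\int|w|^2f\le\int\rho\log\rho+\frac K{2\sigma}D .
$$

Let $E=H(a)-H(a+T+1)$, so that $\int_a^{a+T+1}D\,dt=\sigma E$ by (4). For $t\in[a+T,a+T+1]$, Lemma 3 and the monotonicity of $H$ give

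$$
H(a)-E\le H(t)\le\frac12H(a)+\Big(S+\frac K2\Big)E+\frac K{2\sigma}D(t).
$$

Integrating over this unit interval, we find $H(a)-E\le\frac12H(a)+(S+K)E$. That is, $E\ge\gamma H(a)$. ∎

## 5. Proof of the theorem under (H1)–(H3)

By (H2), choose $\alpha>0$ with $R\,\rho(\{s<\alpha\})\le\eta/3$ at all times. Then choose $\tau_0$, $L$ and $\delta\in(0,1]$, in this order, so that

$$
\frac{R^2}{\sigma\tau_0}\Big(\frac{1+2n\sigma S}\alpha\Big)^{1/2}=\frac\eta3,\qquad L=\tau_0+T+2,\qquad L^{3/2}(2S\delta)^{1/2}\le\frac\eta3 .
$$

These constants do not depend on the solution.

**Step 1: entropy is lost on every window.** We claim that for every $a\ge0$,

$$
H(a)-H(a+L)\ge\min\{\delta/\sigma,\ \gamma H(a)\}. \tag{8}
$$

If $\int_a^{a+L}D\,dt>\delta$, this follows from (4). Otherwise there is $t_0\in[a,a+1]$ with $D(t_0)\le1$. Each $t\in[a+1+\tau_0,a+L]$ satisfies $\tau_0\le t-t_0\le L$, so it is good by Lemma 2. This interval has length $T+1$, so Lemma 4 gives

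$$
H(a+L)\le(1-\gamma)H(a+1+\tau_0)\le(1-\gamma)H(a).
$$

This proves (8).

**Step 2: all late times are good.** Put

$$
h_*=\frac{\eta^2}{2R^2},\qquad\kappa=\min\{\delta/\sigma,\gamma h_*\},\qquad t_*=L\,\lceil H(0)/\kappa\rceil .
$$

By (8), $H$ drops by at least $\kappa$ on each window of length $L$ that starts with $H>h_*$. Since $H\ge0$, it follows that $H(t_*)\le h_*$. For $t\ge t_*$, Pinsker's inequality gives

$$
W(\rho_t)\le R\|f_t-M\|_1\le R\sqrt{2h_*}=\eta .
$$

**Step 3: iteration.** Apply Lemma 4 on consecutive intervals of length $T+1$ starting at $t_*$. With $\lambda=\gamma/(T+1)$, we obtain

$$
H(t)\le H(0)\,e^{-\lambda(t-t_*-T-1)}\qquad(t\ge t_*).
$$

For $t<t_*$ the same bound holds by monotonicity. This $\lambda$ is the rate in (2), and $\lambda(t_*+T+1)\le C(1+H(0))$. The first inequality in (2) is Pinsker's. ∎

## 6. Local kernels and the theorems of [1]

The next lemma completes the proof of the theorem.

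**Lemma 5.**

(i) *Suppose $s(x)\ge\omega(\rho(B_r(x)))$, where $\omega$ is nondecreasing and positive on $(0,\infty)$. Then (H2) holds. Moreover, there is $m=m(n,r)>0$ such that $W(\rho)\le m$ implies $s\ge\omega(m)$.*

(ii) *(Loc) implies (H2) and (H3).*

*Proof.* Partition $\mathbb T^n$ into $N$ congruent cubes $P_i$ of diameter less than $r/2$. Fix a nonzero smooth function $\zeta$ supported in one cube, with $0\le\zeta\le1$ and $|\nabla\zeta|\le1$. Put $m=\frac12\int\zeta$. Testing against translates of $\zeta$ shows that

$$
W(\rho)\le m\quad\Longrightarrow\quad\rho(P_i)\ge\int\zeta-W(\rho)\ge m\quad\text{for all }i. \tag{9}
$$

(i) On $P_i$ we have $s\ge\omega(\rho(P_i))$. So, up to a $\rho$-null set, $\{s<\omega(\varepsilon/N)\}$ is covered by cubes of mass less than $\varepsilon/N$. This proves (H2). The second assertion follows from (9).

(ii) Part (i) applies with $\omega(z)=c_0z$. Suppose $W(\rho)\le m$. Let $\rho_i$ be the restriction of $\rho$ to $P_i$, normalized to mass one, and put

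$$
e_{ij}=\|u(x)-u(y)\|_{L^2(\rho_i\otimes\rho_j)} .
$$

If $P_i$ and $P_j$ coincide or touch, then $k\ge c_0$ on $P_i\times P_j$, so $c_0m^2e_{ij}^2\le2A$ by (9). Minkowski's inequality in $L^2(\rho_i\otimes\rho_j\otimes\rho_l)$ gives $e_{il}\le e_{ij}+e_{jl}$. Any two cubes are joined by at most $N$ steps between touching cubes. Hence $e_{ij}^2\le2N^2A/(c_0m^2)$ for all $i,j$, and

$$
\int|u-\bar u|^2\rho=\frac12\sum_{i,j}\rho(P_i)\rho(P_j)\,e_{ij}^2\le\frac{N^2}{c_0m^2}A .
$$

Since also $s\ge c_0m$, (H3) holds with $\eta=m$ and $K=N^2/(c_0m^2)$. ∎

We now check that the theorem contains the global relaxation theorems of [1].

**The solution class.** Classical solutions in [1] are locally bounded in time in a weighted Sobolev space $H^j_l$ with $j,l\ge n+3$. They are bounded by Sobolev embedding. Their derivatives of order at most two are square integrable with weight $(1+|v|)^{3n+5}$. As $(1+|v|)^{1-3n}$ is integrable, Cauchy–Schwarz gives our weighted $L^1$ bounds. The field $sb$ is bounded by the $L^2\to L^\infty$ hypothesis of [1], which is automatic for Cucker–Smale.

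**Theorem 1.2 of [1].** The kernel $k=\phi(x-y)$ satisfies (H1) and (Loc) whenever $\phi\ge0$ is even, bounded, and bounded below by a positive constant near $0$. This includes the Bochner-positive kernels of [1].

**Theorem 8.8 of [1].** The regular conservative models of [1] have a kernel satisfying (H1), and (Loc) is a standing assumption there (§3.7). So our theorem applies directly.

It also applies if one drops (Loc) and keeps only the lower bound on the strength used in [1], which has the form in Lemma 5(i). That lemma gives (H2) and the first half of (H3). The gap hypothesis of Theorem 8.8 gives

$$
A\ge\varepsilon_0\int s|u-\bar u|^2\rho\qquad\text{whenever}\quad\min(\rho*\chi_r)>\delta_0,
$$

where $\chi_r$ is a fixed smooth cutoff. This class of densities, if nonempty, contains $\rho\equiv1$, because a minimum is at most a mean. It then contains a $W$-neighbourhood of $1$, because $\chi_r$ is Lipschitz. This gives the second half of (H3).

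**The form of the estimate.** The bound in [1], proved there for $\sigma<1$, is

$$
\|f_t-M\|_1\le c_4\sqrt{\sigma^{-1}\mathcal I(f_0)}\;e^{-c_5\sigma t},\qquad
\mathcal I(f)=\int\Big(\sigma^2\Big|\nabla_v\log\frac fM\Big|^2+\sigma\Big|\nabla_x\log\frac fM\Big|^2\Big)f .
$$

Its constants depend on the initial entropy and on $\sigma$ through a lower bound on $\rho$.

The logarithmic Sobolev inequalities for the torus and the Gaussian tensorize to $H(0)\le C_n\sigma^{-1}\mathcal I(f_0)$. So (2) implies this bound for $\sigma\le1$. Our $c_4$ depends on the model, $\sigma$ and $H(0)$, while $c_5=1/(4(K+S+1)(n+3))$ depends only on the model.

## 7. Further models and scope

Two other models of [1] are the over-mollified and segregation models,

$$
k(x,y)=\int\frac{\phi(x-z)\phi(y-z)}{(\rho*\phi)(z)}\,dz
\qquad\text{and}\qquad
k(x,y)=\sum_l\frac{g_l(x)g_l(y)}{\int g_l\rho}.
$$

Here $\phi$ is a smooth even mollifier and $(g_l)$ is a finite smooth partition of unity. Both kernels are symmetric with $s=1$, so (H1) holds. They are bounded below by $(\phi*\phi)(x-y)/\|\phi\|_\infty$ and by $\sum_lg_l(x)g_l(y)$, respectively. These functions are continuous and positive on the diagonal, so (Loc) holds.

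Hence every global classical solution of either model satisfies (2). In [1] this required $\inf\phi>0$ or $\operatorname{supp}g_l=\mathbb T^n$, or else a bound on $\|u\|_\infty$ uniform in time.

Like the relaxation theorems of [1], our theorem concerns a given global solution. We make no claim about existence, regularization or pointwise Gaussian lower bounds. Those are separate results of [1, 2], and the proof above does not use them.
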